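\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

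\begin{document}
\title[Pro-$p$ extensions that are not large]{Finitely ramified pro-$p$ extensions of abelian number fields are not large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, $K$ an abelian number field and $S$ a finite set of primes. We construct a nonzero abelian variety of rank zero over the maximal pro-$p$ extension of $K$ unramified outside $S$. It follows that this extension is not large in the sense of Pop. The result remains true when $K$ is replaced by $\Q(\mu_{N^\infty})$ and $S$ is enlarged to a suitable set of density arbitrarily close to one. For $p=3$ and finite $S$, it holds over every number field. In particular, false Tate curve extensions, the Anderson--Ihara fields, the $p$-class field towers of abelian fields and all finitely ramified $3$-adic Lie extensions are not large. We work out two examples, one of which concerns the Fermat equation of exponent seven in constructible numbers.
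\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a number field. By the theorems of Mordell--Weil and Faltings, an abelian variety over $K$ has finite rank, and a curve of genus at least two has finitely many $K$-rational points. Over some infinite algebraic extensions of $\Q$, both statements fail as badly as possible. Following Pop \cite{Pop}, a field $L$ is called \emph{large}, or \emph{ample}, if every smooth curve over $L$ that has an $L$-rational point has infinitely many. The field of all totally real numbers is an example. Fehm and Petersen \cite{FP} showed that if $L$ is large of characteristic zero, then
\begin{equation}\label{infinite rank}
\dim_{\Q}A(L)\otimes\Q=\infty
\end{equation}
for every nonzero abelian variety $A$ over $L$.

\par A basic problem in field arithmetic is to decide which of the infinite extensions that occur in number theory are large. For the maximal abelian extension of $\Q$, a positive answer would imply Shafarevich's freeness conjecture. Negative answers are scarce as well, as is stressed in the survey of Bary-Soroker and Fehm \cite[\S2.2]{BSF}. The main general result comes from the theorems of Kato \cite{Kato} and Rohrlich \cite{Roh}: an elliptic curve over $\Q$ has finite rank over $\Q(\mu_{N^\infty})$, so by \eqref{infinite rank} no finitely ramified \emph{abelian} extension of $\Q$ is large (see also \cite{LR}). Mazur and Rubin \cite{MR18,MR20} constructed many other fields that are not large, by choosing the layers of a tower one at a time to suit a given curve.

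\par In this paper, we study the problem for nonabelian extensions that are prescribed in advance. For a set $S$ of rational primes, let $K_S(p)$ be the maximal pro-$p$ extension of $K$ that is unramified at all finite places not above $S$. Its Galois group is typically far from being solvable or $p$-adic analytic. Faltings' theorem already fails over $\Q(\mu_p)_{\{p\}}(p)$, since the Fermat curve $x^{p^r}+y^{p^r}=1$ has the points
\[
\bigl(\zeta^{1/p^r},(1-\zeta)^{1/p^r}\bigr),\qquad \zeta\in\mu_{p^\infty},
\]
over this field (cf.\ \cite{AI}). For particular triples $(K,p,S)$, one can show that $K_S(p)$ is not large by finding an elliptic curve with trivial $p$-Selmer group and suitable local behavior. The curve $X_1(11)$ at $p=5$ is the standard example; see \cite{HM,HV,DD}. We know of no earlier result that applies to all $p$ and $S$, even for the subfields $\Q(\mu_{p^\infty},m^{1/p^\infty})$. Our main result settles the problem for all $p$ and all finite $S$ when $K$ is abelian over $\Q$.

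\begin{lthm}[Corollary \ref{finitely ramified}]\label{thmA}
Let $p$ be a prime, and let $L/\Q$ be a Galois extension in which finitely many primes ramify. Assume that the closed commutator subgroup of $\Gal(L/\Q)$ is a pro-$p$ group. Then there is a nonzero abelian variety $A$ over $\Q$ such that $A(L)$ is a torsion group, and $L$ is not large. This applies to $L=K_S(p)$ for every abelian number field $K$ and every finite set $S$.
\end{lthm}

The case of a trivial commutator subgroup is the one covered by Kato and Rohrlich, whose results we do not use. Our proof allows much more ramification than the statement requires.

\begin{lthm}[Theorem \ref{main}]\label{thmB}
Let $p$ be a prime, $N$ a positive integer and $\varepsilon>0$. Every finite set of primes is contained in a set $S$ of density greater than $1-\varepsilon$ such that the maximal pro-$p$ extension of $\Q(\mu_{N^\infty})$ unramified outside $S$ is not large.
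\end{lthm}

At the prime $3$, we need no hypothesis on the base field.

\begin{lthm}[Theorem \ref{three}]\label{thmC}
For every number field $K$ and every finite set $S$, the field $K_S(3)$ is not large.
\end{lthm}

The proofs rest on the principle that the vanishing of a mod $p$ invariant ascends in Galois $p$-extensions, provided that the ramified places contribute nothing. For class groups this goes back to Iwasawa \cite{Iw} and Kida \cite{Kida}, and for Selmer groups to Hachimori and Matsuno \cite{HM}. The difficulty is to find, for given $p$ and $S$, an abelian variety to which the principle applies. We twist a Hecke character of an imaginary quadratic field so that its reduction at a chosen prime above $p$ becomes a Dirichlet character of our choice. Descent at that prime, in the manner of Coates and Wiles \cite{CW}, leads to a Selmer group that can be controlled by the class group of a single abelian field. The theorem of Washington \cite{Wa} and Friedman \cite{Fr} then provides a character for which the Selmer group vanishes. Washington's theorem was used earlier to control residual Selmer groups by Skinner and Wiles \cite{SW}, for a different purpose. In Theorem \ref{thmC}, its role is taken by a counting theorem of Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLS}.

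\begin{remark}
We do not decide whether $K_S(p)$ can be large when $p\neq3$ and $K$ is an arbitrary number field. For CM fields, Remark \ref{CM remark} reduces this to a question about class numbers. We also do not decide whether Theorem \ref{thmB} holds with $S$ equal to the set of all primes.
\end{remark}

\emph{Organization:} The results that we quote on large fields, complex multiplication and class numbers are stated in \S\ref{prelim}. In \S\ref{selmer}, we study a mod $p$ Selmer group in $p$-extensions and construct abelian varieties whose ranks it bounds. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{main section}, and \S\ref{examples} contains two examples. In \S\ref{towers}, we prove Theorem \ref{thmC} and apply our results to some familiar noncommutative towers.

\section{Preliminaries}\label{prelim}
Throughout, $p$ is a prime and $k$ is an imaginary quadratic field in which $p$ splits, say $p\cO_k=\fp\bar\fp$. The prime $p=2$ is allowed. We regard $\overline{\Q}$ as a subfield of $\mathbb{C}$ and fix a place of $\overline{\Q}$ above $\fp$, with residue field $\overline{\F}_p$. Reduction at this place identifies the roots of unity of order prime to $p$ with $\overline{\F}_p^\times$. The inverse map is called the Teichm\"uller lift. The absolute Galois group of a field $F$ is written $G_F$.

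\subsection{Large fields}
We need two facts, due to Pop \cite{Pop} and to Fehm and Petersen \cite{FP} respectively. Both are recalled in \cite[\S2]{BSF}.

\begin{theorem}\label{large facts}
An algebraic extension of a large field is large. A nonzero abelian variety over a large field of characteristic zero has infinite rank.
\end{theorem}

Thus, if a nonzero abelian variety has rank zero over a field $L\subseteq\overline{\Q}$, then no subfield of $L$ is large.

\subsection{Abelian varieties attached to Hecke characters}
A \emph{Hecke character of type $(1,0)$} modulo an ideal $\mathfrak f$ of $\cO_k$ is a homomorphism $\chi$ from the fractional ideals of $k$ prime to $\mathfrak f$ to $\overline{\Q}^\times$ such that $\chi(a\cO_k)=a$ whenever $a\equiv1\pmod{\mathfrak f}$. Such a character exists as soon as $\cO_k^\times$ injects into $(\cO_k/\mathfrak f)^\times$. Its values generate a CM field containing $k$. The following is a special case of a theorem of Casselman and Shimura \cite[Theorem 6]{Shi}, combined with the criterion for good reduction in \cite{ST}.

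\begin{theorem}\label{casselman}
Let $\chi$ be a Hecke character of type $(1,0)$ modulo $\mathfrak f$, and let $T$ be a CM field containing its values. There is an abelian variety $A$ over $k$ of dimension $[T:k]$, with an embedding $\cO_T\hookrightarrow\End_k(A)$, such that:
\begin{enumerate}
\item $\cO_k\subseteq\cO_T$ acts on the $k$-vector space $\Lie(A)$ by scalar multiplication;
\item $A$ has good reduction outside $\mathfrak f$;
\item for each prime $\lambda$ of $T$ above $p$, the $\lambda$-adic Tate module of $A$ is free of rank one over $\cO_{T,\lambda}$, and the arithmetic Frobenius at a prime $\mathfrak q\nmid p\mathfrak f$ acts on it as $\chi(\mathfrak q)$.
\end{enumerate}
\end{theorem}

\subsection{Class numbers in cyclotomic towers}
The next theorem was proved by Washington \cite{Wa} when $\Pi$ has one element, and by Friedman \cite{Fr} in general.

\begin{theorem}\label{friedman}
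Let $K$ be an abelian number field and $\Pi$ a finite set of primes not containing $p$. Let $K^{\Pi}$ be the compositum of the cyclotomic $\Z_q$-extensions of $K$ for $q\in\Pi$. Then the order of $\Cl(M)[p^\infty]$ is bounded as $M$ runs over the finite extensions of $K$ in $K^\Pi$.
\end{theorem}

These fields $M$ have degree prime to $p$ over $K$, so extension of ideals is injective on the $p$-parts of their class groups. Consequently, there is a number field $M_0$ with $K\subseteq M_0\subseteq K^\Pi$ such that
\begin{equation}\label{stable}
\Cl(M_0)[p^\infty]\xrightarrow{\ \sim\ }\Cl(M)[p^\infty]
\end{equation}
for every number field $M$ with $M_0\subseteq M\subseteq K^\Pi$.

\section{Selmer groups in \texorpdfstring{$p$}{p}-extensions}\label{selmer}
In this section, $F$ is a number field containing $k$. Let $V$ be a finite $\F_p[G_F]$-module. For a finite place $w$ of $F$ with inertia group $I_w$, the group of unramified classes is
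\[
H^1_{\rm ur}(F_w,V):=\ker\bigl(H^1(F_w,V)\to H^1(I_w,V)\bigr).
\]
It is isomorphic to the cokernel of ${\rm Frob}_w-1$ on $V^{I_w}$, and therefore
\begin{equation}\label{ur order}
|H^1_{\rm ur}(F_w,V)|=|H^0(F_w,V)|.
\end{equation}

\begin{definition}
We let $\Sel_\fp(F,V)$ be the group of classes in $H^1(F,V)$ that are unramified at every finite place $w\nmid\fp$. A finite place $w$ is \emph{silent} for $V$ if $H^0(F_w,V)=0$.
\end{definition}

The word ``silent'' is borrowed from \cite{MR18}. We shall repeatedly use the fact that a finite $p$-group acting on a nonzero $\F_p$-vector space fixes a nonzero vector. It shows, for instance, that in a finite Galois $p$-extension of $F$, every place above a silent place is silent.

\begin{proposition}\label{ascent}
Let $F'/F$ be a finite Galois $p$-extension. Assume that $H^0(F,V)=0$ and that every place ramified in $F'/F$ is silent for $V$. If $\Sel_\fp(F,V)=0$, then $\Sel_\fp(F',V)=0$.
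\end{proposition}

\begin{proof}
Put $G=\Gal(F'/F)$. It suffices to show that $\Sel_\fp(F',V)^G=0$. Since $G$ is a $p$-group, we have $H^0(F',V)=0$. By the inflation-restriction sequence, restriction is an isomorphism from $H^1(F,V)$ to $H^1(F',V)^G$. Let $x\in H^1(F,V)$ be a class whose restriction lies in $\Sel_\fp(F',V)$. Let $w\nmid\fp$ be a finite place of $F$, and let $w'$ be a place of $F'$ above it.

If $w$ is unramified in $F'$, then $I_w=I_{w'}$, so $x$ is unramified at $w$. If $w$ is ramified, then $w$ and $w'$ are silent. By \eqref{ur order}, the image of $x$ in $H^1(F'_{w'},V)$ is zero. The map $H^1(F_w,V)\to H^1(F'_{w'},V)$ is injective because $H^0(F'_{w'},V)=0$, so $x$ is trivial at $w$. Hence $x\in\Sel_\fp(F,V)=0$.
\end{proof}

\subsection{Abelian varieties with a prescribed residual character}
We now construct abelian varieties whose ranks are bounded by these Selmer groups.

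\begin{definition}\label{type}
Let $\psi:G_F\to\overline{\F}_p^\times$ be a continuous character. An abelian variety $A$ over $F$ is \emph{of type $\psi$} if there are a number field $T\supseteq k$, an embedding $\cO_T\hookrightarrow\End_F(A)$ and a prime $\lambda$ of $T$ above $\fp$ such that:
\begin{enumerate}
\item\label{type1} $\cO_k\subseteq\cO_T$ acts on $\Lie(A)$ through the inclusion $k\subseteq F$;
\item\label{type2} $A[\lambda]$ has dimension one over $\cO_T/\lambda$, and $G_F$ acts on it by $\psi$, for some embedding of $\cO_T/\lambda$ in $\overline{\F}_p$;
\item\label{type3} $A$ has good reduction at every finite place $w\nmid p$ at which $\psi$ is unramified.
\end{enumerate}
\end{definition}

If $F'/F$ is a finite Galois extension whose degree is prime to the order of $\psi$, then $\psi$ stays ramified above every place where it was ramified. Hence $A$ is of type $\psi|_{G_{F'}}$ over $F'$. This applies to every Galois $p$-extension. Note also that a place is silent for $A[\lambda]$ exactly when it does not split completely in the field cut out by $\psi$.

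\begin{proposition}\label{existence}
For every continuous character $\psi:G_F\to\overline{\F}_p^\times$, there is an abelian variety of type $\psi$ over $F$.
\end{proposition}

\begin{proof}
Choose $a$ so large that $\cO_k^\times$ injects into $(\cO_k/\fp^a)^\times$, and choose a Hecke character $\chi$ of type $(1,0)$ modulo $\fp^a$. Its values on ideals prime to $\fp$ are units at our fixed place of $\overline{\Q}$, and their reductions define a character of the ray class group modulo $\fp^a$. Let $\theta$ be the Teichm\"uller lift of this character. Then $\chi_0:=\chi\theta^{-1}$ is a Hecke character of type $(1,0)$ modulo $\fp^a$, all of whose values reduce to $1$.

Let $\widetilde\psi$ be the Teichm\"uller lift of $\psi$. Let $T$ be a CM field containing the values of $\chi_0$ and $\widetilde\psi$, and let $\lambda$ be the prime of $T$ below our fixed place. Theorem \ref{casselman}, applied to $\chi_0$, gives an abelian variety $A_0$ over $k$ with good reduction outside $\fp$. By the Chebotarev density theorem, $G_k$ acts trivially on $A_0[\lambda]$.

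Since $\widetilde\psi$ takes values in $\cO_T^\times\subseteq{\rm Aut}(A_0)$, we may twist $A_0$ over $F$ so that the Galois action on its Tate modules is multiplied by $\widetilde\psi$. The action of $\cO_T$ descends to the twist $A$, because $\cO_T$ is commutative. Conditions \eqref{type1} and \eqref{type2} are then clear, and \eqref{type3} follows from the criterion of N\'eron--Ogg--Shafarevich.
\end{proof}

Let $A$ be of type $\psi$, and put $V=A[\lambda]$. Choose $\alpha\in\cO_T$ that has valuation one at $\lambda$ and is a unit at the other primes above $p$. The $p$-primary part of $A[\alpha]$ is $V$. Taking $p$-primary parts in the Kummer sequence of $\alpha$, we obtain injections
\begin{equation}\label{kummer}
A(\mathcal K)/\lambda A(\mathcal K)\hookrightarrow H^1(\mathcal K,V),
\end{equation}
functorial in the field $\mathcal K\supseteq F$.

\begin{proposition}\label{descent}
Let $A$ be of type $\psi$ over $F$, and assume that every place above $\bar\fp$ is silent for $V$. Then, for every finite place $w\nmid\fp$, the image of $A(F_w)$ under \eqref{kummer} lies in $H^1_{\rm ur}(F_w,V)$. In particular, if $\Sel_\fp(F,V)=0$, then $A(F)$ is finite.
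\end{proposition}

\begin{proof}
Suppose first that $w$ is not silent. Then $w\nmid p$ and $\psi$ is unramified at $w$, so $A$ has good reduction at $w$. The group $A(F_w^{\rm ur})$ is then $p$-divisible. Hence the left side of \eqref{kummer} vanishes for $\mathcal K=F_w^{\rm ur}$, which means that the image of $A(F_w)$ is unramified.

Suppose next that $w$ is silent. The logarithm identifies an $\cO_T$-stable subgroup $U$ of finite index in $A(F_w)$ with an $\cO_{F_w}$-lattice in $\Lie(A)\otimes_FF_w$. As $w\nmid\fp$, some $\beta\in\fp$ is a unit at $w$, and $\beta$ acts bijectively on $U$ by condition \eqref{type1}. Put $\Phi=A(F_w)/U$. The snake lemma gives isomorphisms of $\cO_T$-modules
\[
A(F_w)[\beta]\simeq\Phi[\beta]\quad\text{and}\quad A(F_w)/\beta A(F_w)\simeq\Phi/\beta\Phi.
\]
Since $\beta\in\lambda$, the first shows that $\Phi[\lambda]\simeq H^0(F_w,V)=0$. The finite module $\Phi$ therefore has no $\lambda$-primary part. The second isomorphism now gives $A(F_w)=\lambda A(F_w)$, so the image of $A(F_w)$ is zero.

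It follows that $A(F)/\lambda A(F)$ embeds in $\Sel_\fp(F,V)$. If the latter vanishes, then the finitely generated $\cO_T$-module $A(F)$ has rank zero.
\end{proof}

\section{Pro-\texorpdfstring{$p$}{p} extensions of cyclotomic fields}\label{main section}

\subsection{A criterion in terms of class groups}
Over a CM field, the vanishing of our Selmer group can be deduced from a condition on the class group, with no hypothesis on $p$-adic regulators.

\begin{theorem}\label{criterion}
Let $F$ be a number field containing $k$ and $\mu_p$, and let $A$ be an abelian variety of type $\psi$ over $F$. Assume that the field $M$ cut out by $\psi$ is a CM field, and that there is an element $\delta\neq1$ of $\Gal(M/F)$ such that:
\begin{enumerate}
\item\label{c1} $\delta$ fixes every prime of $M$ above $p$;
\item\label{c2} $\delta$ acts trivially on $\Cl(M)[p^\infty]$.
\end{enumerate}
Then $A(F')$ is finite for every finite Galois $p$-extension $F'/F$ that is unramified at all places splitting completely in $M/F$.
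\end{theorem}

\begin{proof}
We first show that $\delta$ acts trivially on
\[
X:=\Sel_\fp(M,\mu_p)\subseteq M^\times/M^{\times p}.
\]
We write the group law of $M^\times/M^{\times p}$ additively. The order $m$ of $\delta$ is prime to $p$, so $e=1-m^{-1}\sum_{i=0}^{m-1}\delta^i$ is an idempotent of $\F_p[\langle\delta\rangle]$. It kills exactly the modules on which $\delta$ acts trivially. Let $x\in eX$. We must show that $x=0$.

At a prime $w\nmid p$ of $M$, we have $\ord_w(x)\equiv0\pmod p$ because $x$ is unramified. At a prime $w\mid p$, the map $\ord_w$ is $\delta$-invariant by \eqref{c1}, so $\ord_w(x)=\ord_w(ex)\equiv0\pmod p$. Thus $x$ belongs to the group $Y$ of classes all of whose valuations are divisible by $p$. There is an exact sequence
\[
0\longrightarrow\cO_M^\times/\cO_M^{\times p}\longrightarrow Y\longrightarrow\Cl(M)[p]\longrightarrow0,
\]
and $e$ kills $\Cl(M)[p]$ by \eqref{c2}. Hence $x$ is represented by a unit $u$.

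Let $c$ be the complex conjugation of the CM field $M$. It commutes with $\delta$, and $c(u)/u$ is a root of unity. Now $\mu_p\subseteq F$ and $p\nmid[M:F]$, so all $p$-power roots of unity in $M$ lie in $F$. Therefore $e$ kills the class of $c(u)/u$, and
\[
(c-1)x=(c-1)ex=e(c-1)x=0.
\]
The class $x$ is unramified at the primes above $\bar\fp$. Since $cx=x$, it is also unramified at the primes above $\fp$. By class field theory, it lies in $\Hom(\Cl(M),\mu_p)$. This group is killed by $e$, again by \eqref{c2}, and so $x=ex=0$.

Put $V=A[\lambda]$. The group $G_M$ acts trivially on $V$, and $G_F$ acts trivially on $\mu_p$. Hence
\[
\Sel_\fp(M,V)\simeq X\otimes_{\F_p}V
\]
as $\Gal(M/F)$-modules. By what we have just shown, $\delta$ acts on this group as the scalar $\psi(\delta)\neq1$. Since $p\nmid[M:F]$, restriction embeds $\Sel_\fp(F,V)$ in the subgroup fixed by $\delta$. We conclude that $\Sel_\fp(F,V)=0$.

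Finally, let $F'$ be as in the statement. The places ramified in $F'/F$ are silent, and $H^0(F,V)=0$ because $\psi\neq1$. Proposition \ref{ascent} gives $\Sel_\fp(F',V)=0$. By \eqref{c1}, the places of $F$ above $p$ are silent, and hence so are those of $F'$. Proposition \ref{descent}, applied over $F'$, shows that $A(F')$ is finite.
\end{proof}

\subsection{Main result}
Let $N$ be a positive multiple of $p$, and put $\Omega=\Q(\mu_{N^\infty})$. Let $\ell$ be an odd prime not dividing $N\varphi(N)$, where $\varphi$ is Euler's function. For $n\geq1$, let $B_n$ be the subfield of $\Q(\mu_{\ell^{n+1}})$ of degree $\ell^n$ over $\Q$. The set of primes that split completely in $B_n$ is
\[
Z_n=\{q\ :\ q^{\ell-1}\equiv1\pmod{\ell^{n+1}}\}.
\]
It has density $\ell^{-n}$. The sets $Z_n$ decrease with $n$, and their intersection is empty. Let $L_n$ be the maximal pro-$p$ extension of $\Omega$ that is unramified above $Z_n$. It is Galois over $\Q$.

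\begin{theorem}\label{main}
For all sufficiently large $n$, there is a nonzero abelian variety over $\Q$ whose group of $L_n$-rational points is torsion. In particular, $L_n$ is not large.
\end{theorem}

Theorem \ref{thmB} follows by replacing $N$ by $pN$ and taking for $S$ the complement of $Z_n$, with $n$ large.

\begin{proof}
Let $N'$ be the prime-to-$p$ part of $N$. For $j\geq2$, put $F_j=k(\mu_{pN'^j})$, and let $F_\infty$ be the union of these fields. Each $F_j$ is an imaginary abelian field containing $\mu_p$, of degree prime to $\ell$ over $\Q$.

Apply Theorem \ref{friedman} with $K=F_2$ and with $\Pi$ the set of primes dividing $\ell N'$. The field $K^\Pi$ is the union of the fields $F_jB_n$. We may therefore take the field $M_0$ of \eqref{stable} to be of the form $F_{j_0}B_{n_0}$. Fix any $n>n_0$ such that $Z_n$ contains no prime dividing $N$. Then $L_n/\Q$ is unramified at the primes in $Z_n$.

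Since $\ell\neq p$, there is a character $\psi:G_k\to\overline{\F}_p^\times$ of order $\ell^n$ that cuts out $kB_n$. By Proposition \ref{existence}, there is an abelian variety $A$ of type $\psi$ over $k$. We claim that $A(L_nk)$ is torsion.

Let $j\geq j_0$. As $[F_j:\Q]$ is prime to $\ell$, the variety $A$ is of type $\psi|_{G_{F_j}}$ over $F_j$, and this character cuts out the CM field $M=F_jB_n$, of degree $\ell^n$ over $F_j$. For the same reason, a finite place of $F_j$ splits completely in $M$ exactly when it lies above $Z_n$. Let $\delta\in\Gal(M/F_j)$ have order $\ell$. We check the two conditions of Theorem \ref{criterion}.

First, $p\notin Z_n$. The decomposition group of a prime above $p$ is therefore a nontrivial subgroup of the cyclic $\ell$-group $\Gal(M/F_j)$, and so it contains $\delta$. Second, $\delta$ fixes $F_jB_{n-1}$, which contains $M_0$. By \eqref{stable}, it acts trivially on $\Cl(M)[p^\infty]$. Theorem \ref{criterion} now shows that $A$ has finitely many points over every finite Galois $p$-extension of $F_j$ unramified above $Z_n$.

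Let $F'$ be a finite Galois extension of $\Q$ contained in $L_nk$. Both $L_nk/\Omega k$ and $\Omega k/F_\infty$ are pro-$p$ extensions, so $\Gal(L_nk/F_\infty)$ is a pro-$p$ group. Choose $j\geq j_0$ with $F'\cap F_j=F'\cap F_\infty$. Then
\[
\Gal(F'F_j/F_j)\simeq\Gal(F'/F'\cap F_\infty)\simeq\Gal(F'F_\infty/F_\infty)
\]
is a $p$-group. Moreover, $F'F_j/F_j$ is unramified above $Z_n$, because $L_nk/k$ is. Hence $A(F'F_j)$ is finite, which proves the claim.

The field $L_nk$ is stable under complex conjugation, so the conjugate variety $A^c$ also has rank zero over it. Over $k$, the Weil restriction $\Res_{k/\Q}A$ is isomorphic to $A\times A^c$. It therefore has rank zero over $L_n$, and $L_n$ is not large by Theorem \ref{large facts}.
\end{proof}

\begin{corollary}\label{finitely ramified}
Let $L/\Q$ be a finitely ramified Galois extension such that the closed commutator subgroup of $\Gal(L/\Q)$ is pro-$p$. Then some nonzero abelian variety over $\Q$ has rank zero over $L$, and $L$ is not large.
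\end{corollary}

\begin{proof}
Let $N$ be divisible by $p$ and by all primes ramified in $L$. By the Kronecker--Weber theorem, the maximal abelian subextension of $L/\Q$ lies in $\Omega$. Thus $L\Omega/\Omega$ is a pro-$p$ extension unramified outside $N$, and $L\subseteq L_n$ for all large $n$.
\end{proof}

\begin{remark}\label{CM remark}
Let $K$ be totally real or CM, and put $F=Kk(\mu_p)$. Suppose that, for one prime $\ell\neq p$, the $p$-part of the class number is bounded in the cyclotomic $\Z_\ell$-extension of $F$. Then $K_S(p)$ is not large for any finite $S$. Indeed, no finite place splits completely in that extension. One can therefore apply Proposition \ref{existence} and Theorem \ref{criterion}, with $M$ a sufficiently high layer and $\delta$ of order $\ell$.
\end{remark}

\subsection{Examples}\label{examples}

\begin{example}\label{example three}
Let $p=3$, $k=\Q(\sqrt{-2})$ and $\fp=(\pi)$, where $\pi=1+\sqrt{-2}$. Every ideal of $k$ prime to $\fp$ has a unique generator congruent to $1$ modulo $\fp$. Sending the ideal to this generator defines a Hecke character of type $(1,0)$ modulo $\fp$, with values in $k$. Theorem \ref{casselman} gives an elliptic curve $E$ over $k$ with good reduction outside $\fp$ and with trivial Galois action on $E[\pi]$. For a number field $F\supseteq k$ and $s\in F^\times$, the quadratic twist $E_s$ is of type $\psi_s$, where $\psi_s:G_F\to\F_3^\times$ cuts out $F(\sqrt s)$.

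Take $F=\Q(\sqrt{-2},\sqrt{-3})$ and $s=5$, so that $M=F(\sqrt5)$. The primes of $F$ above $3$ have residue field $\F_3$, and so are inert in $M$. The quadratic subfields $\Q(\sqrt d)$ of $M$ have class number $1$ for $d=-2,-3,5,6$ and class number $2$ for $d=-10,-15,30$. The odd part of $\Cl(M)$ is the direct sum of the odd parts of their class groups, and hence is trivial. By Theorem \ref{criterion}, the curve $E_5$ has rank zero over $F_{\{3,5\}}(3)$.
\end{example}

\begin{example}\label{fermat}
Let $p=2$ and $k=\Q(\sqrt{-7})$. Let $L$ be the maximal pro-$2$ extension of $k$ that is unramified above all primes $q\equiv\pm1\pmod7$. We show that the Fermat curve $X^7+Y^7+Z^7=0$ has finitely many $L$-rational points. In particular, the equation $x^7+y^7=1$ has only finitely many solutions in numbers $x,y$ that are constructible by ruler and compass and generate a field unramified at these primes.

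The map $(X:Y:Z)\mapsto(X^3Z:Y^3X:Z^3Y)$ is a nonconstant map from the Fermat curve to the Klein quartic
\[
C:\ x^3y+y^3z+z^3x=0,
\]
so it suffices to treat $C$. Let $\eta:C\to E'$ be the quotient by the cyclic permutations of the coordinates. The curve $E'$ is an elliptic curve over $\Q$ of conductor $49$ with complex multiplication by $\cO_k$; see \cite[\S2]{El}.

Put $M=\Q(\mu_7)$, and let $\delta:\zeta\mapsto\zeta^2$ be a generator of $\Gal(M/k)$. The field $M$ has class number one, and $\delta$ fixes its two primes above $2$. The places of $k$ that split completely in $M$ are those above the primes $q\equiv\pm1\pmod7$.

Let $A$ be the kernel of the trace map $\Res_{M/k}E'\to E'$. This is an abelian surface over $k$ with good reduction outside $7$. It carries an action of $\cO_T=\cO_k[\mu_3]$, where $\mu_3$ acts through $\langle\delta\rangle$. The ideal $\lambda=\fp\cO_T$ is prime, with residue field $\F_4$. Since $G_k$ acts trivially on the group $E'[\fp]$ of order two, it acts on $A[\lambda]$ by a cubic character $\psi$ that cuts out $M$. Thus $A$ is of type $\psi$, and $A(L)$ is torsion by Theorem \ref{criterion} with $F=k$. Extend $\delta$ to $LM$ by letting it act trivially on $L$. Then $R-\delta R$ is a torsion point for every $R\in E'(LM)$.

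For $\zeta\in\mu_7$, let $g_\zeta$ be the automorphism $(x:y:z)\mapsto(\zeta^4x:\zeta^2y:\zeta z)$ of $C$. Fix $\zeta\neq1$, and consider the morphism
\[
h=\bigl(\eta g_\zeta-\eta g_{\zeta^2},\ \eta g_{\zeta^2}-\eta g_{\zeta^4}\bigr):C\longrightarrow E'\times E'.
\]
For $P\in C(L)$, both coordinates of $h(P)$ have the form $R-\delta R$. Hence $h(C(L))$ consists of torsion points.

Identify the regular differentials on $C$ with linear forms in the usual way. A suitable invariant differential on $E'$ pulls back under $\eta$ to $x+y+z$. Under the two components of $h$, it pulls back to $ax+by+cz$ and $cx+ay+bz$, where
\[
a=\zeta^4-\zeta,\qquad b=\zeta^2-\zeta^4,\qquad c=\zeta-\zeta^2.
\]
If these forms were proportional, their ratio would be a cube root of unity in $M$, hence $1$. This would give $a=b=c$, which is impossible since $a+b+c=0$ and $a\neq0$. Therefore $h(C)$ is a curve that is not a translate of an elliptic subgroup. By Raynaud's theorem \cite{Ra}, such a curve contains finitely many torsion points. It follows that $C(L)$ is finite.
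\end{example}

\section{Arbitrary base fields and noncommutative towers}\label{towers}

\subsection{The prime three}
Let $\phi:A\to A'$ be an isogeny of degree $3$ over a number field $F$. Its Selmer group $\Sel_\phi(A)$ consists of the classes in $H^1(F,A[\phi])$ that lie in the local Kummer image at every place. Its global Selmer ratio is
\[
c(\phi)=\prod_w\frac{|A'(F_w)/\phi A(F_w)|}{|A(F_w)[\phi]|},
\]
where $w$ runs over all places of $F$. For $s\in F^\times/F^{\times2}$, write $\phi_s:A_s\to A'_s$ for the quadratic twist. We use the following theorem of Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite[Theorem 2.1]{BKLS}.

\begin{theorem}\label{bkls}
Let $\Sigma\subseteq F^\times/F^{\times2}$ be a nonempty set defined by local conditions at finitely many places. Order the elements $s\in\Sigma$ by the product of the norms of the primes at which $s$ has odd valuation. Then the average of $|\Sel_{\phi_s}(A_s)|$ over $\Sigma$ equals one plus the average of $c(\phi_s)$.
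\end{theorem}

They deduce that at least half of the quadratic twists of certain CM elliptic curves have rank zero over $F$ \cite[Theorem 2.7]{BKLS}. With suitable local conditions, the rank stays zero over all of $F_S(3)$.

\begin{theorem}\label{three}
Let $K$ be a number field, $S$ a finite set of primes, and $F=K(\sqrt{-2},\sqrt{-3})$. There is an elliptic curve over $F$ of rank zero over $F_S(3)$. In particular, $K_S(3)$ is not large.
\end{theorem}

\begin{proof}
We may assume that $3\in S$. Let $k$, $\pi$ and $E$ be as in Example \ref{example three}. Let $\Sigma$ be the set of classes $s\in F^\times/F^{\times2}$ that are nonsquares at every place above $S$. This set is nonempty by weak approximation. Let $s\in\Sigma$ and put $V=E_s[\pi]$. All places above $S$ are silent for $V$.

For a finite place $w$, the group $E_s(F_w)$ has a subgroup of finite index that is isomorphic to $\cO_{F_w}$ as an $\cO_k$-module. Hence
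\begin{equation}\label{ratio}
|E_s(F_w)/\pi E_s(F_w)|=|H^0(F_w,V)|\cdot|\cO_{F_w}/\pi\cO_{F_w}|.
\end{equation}
The finite places thus contribute $3^{[F:k]}$ to the global Selmer ratio of the isogeny $\pi:E_s\to E_s$. Each of the $[F:k]$ complex places contributes $1/3$, so the ratio is $1$. By Theorem \ref{bkls}, the average order of $\Sel_\pi(E_s)$ over $\Sigma$ is $2$. These orders are powers of $3$, so we can choose $s\in\Sigma$ with $\Sel_\pi(E_s)=0$.

We next check that $\Sel_\pi(E_s)=\Sel_\fp(F,V)$. At a finite place $w\nmid\fp$, the Kummer image lies in $H^1_{\rm ur}(F_w,V)$ by Proposition \ref{descent}. The two groups have the same order by \eqref{ur order} and \eqref{ratio}, so they are equal. At a place $w\mid\fp$, the Kummer image has order $3^{[F_w:\Q_3]}$ by \eqref{ratio}. Since $\mu_3\subseteq F$, the module $V$ is isomorphic to $\Hom(V,\mu_3)$. Local duality and the vanishing of $H^0(F_w,V)$ then give $H^2(F_w,V)=0$. By the local Euler characteristic formula, $H^1(F_w,V)$ also has order $3^{[F_w:\Q_3]}$. Thus the Kummer image is all of $H^1(F_w,V)$, as required.

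We conclude that $\Sel_\fp(F,V)=0$. Propositions \ref{ascent} and \ref{descent} show that $E_s(F')$ is finite for every finite Galois extension $F'$ of $F$ in $F_S(3)$. The last assertion follows from Theorem \ref{large facts}, since $K_S(3)\subseteq F_S(3)$.
\end{proof}

\subsection{Some noncommutative towers}

\begin{corollary}
Let $p$ be any prime. None of the following fields is large.
\begin{enumerate}
\item\label{t1} The fields $\Q(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_r^{1/p^\infty})$, where $a_1,\dots,a_r$ are nonzero elements of a cyclotomic field. These include the false Tate curve extensions.
\item\label{t2} The Anderson--Ihara field, cut out by the outer action of $G_\Q$ on the geometric pro-$p$ fundamental group of $\mathbb P^1\smallsetminus\{0,1,\infty\}$.
\item\label{t3} The maximal unramified pro-$p$ extension of an abelian number field.
\item\label{t4} The field $\Q(E[p^\infty])$, where $E$ is an elliptic curve over $\Q$ with a rational isogeny of degree $p$.
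\item\label{t5} A finitely ramified Galois extension of a number field $K$ whose Galois group is a $3$-adic Lie group, such as $K(A[3^\infty])$ for any abelian variety $A$ over $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each field in \eqref{t1}--\eqref{t4} lies in $K_S(p)$ for some abelian number field $K$ and some finite set $S$. This is clear for \eqref{t1} and \eqref{t3}. The field in \eqref{t2} is a pro-$p$ extension of $\Q(\mu_{p^\infty})$ unramified outside $p$; see \cite{AI}. In \eqref{t4}, take for $K$ the field cut out by the two characters that occur in $E[p]$. The image of $G_K$ in ${\rm GL}_2(\Z_p)$ is unipotent modulo $p$, and hence is pro-$p$. These four cases therefore follow from Corollary \ref{finitely ramified}. Case \eqref{t5} follows from Theorem \ref{three}, because a compact $3$-adic Lie group has an open pro-$3$ subgroup.
\end{proof}

\end{document}
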